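# Knot Contact Homology without Flow Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekholm, Etnyre, Ng and Sullivan expressed the Legendrian DGA of the conormal lift of a link in terms of a braid presentation. We give a short proof of their formula. It holds over $\mathbb Z$, with noncommuting homology coefficients, and as an equality of differentials. We place all Reeb chords in one vertical plane and use the argument principle on the affine quadric to confine the boundaries of holomorphic disks. The differential is then forced by $\partial^2=0$, by its jumps at triple points, and by one instance of isotopy invariance. No flow trees or adiabatic limits are used.

## 1. Introduction

### 1.1. Knot contact homology

The unit covectors that annihilate the tangent lines of a link $K\subset\mathbb R^3$ form a union of Legendrian tori $\Lambda_K\subset U^*\mathbb R^3$. Its Legendrian DGA is generated by Reeb chords, and its differential counts holomorphic disks. Ng proposed a combinatorial model for this DGA [N1, N2]. Ekholm, Etnyre, Ng and Sullivan proved that an extension of the model is correct [EENS]. Their proof builds a theory of multiscale flow trees on top of Ekholm's flow tree theorem, determines the sign of each tree, and enumerates the trees. This paper proves the same theorem without those steps.

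We know of no other proof of the full formula. String topology describes the homology in degree $0$ [CELN], and Okamoto has conjectured a version in all degrees [O]. Asplund has a gluing formula up to quasi-isomorphism [A]. The cellular DGA of Rutherford and Sullivan computes the DGA of a Legendrian surface mod $2$, up to stable tame isomorphism, and rests on flow trees; see [RS], where an integral version is announced. Berest, Eshmatov and Yeung derive the combinatorial DGA from a braid action on perverse sheaves, without holomorphic disks [BEY].

### 1.2. Main result

Let $K$ be the closure of $B\in B_n$. Write $\lambda_{[j]},\mu_{[j]}\in H_1(\Lambda_K)$ for the longitude and meridian of the component containing strand $j$. The algebra $\mathcal A_n$ is obtained from $\mathbb Z[H_1(\Lambda_K)]$ by freely adjoining, for $1\le i,j\le n$,
$$a_{ij}\ (i\ne j),\quad b_{ij}\ (i\ne j),\quad c_{ij},\quad e_{ij},\qquad\text{of degrees } 0,1,1,2 .$$
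These letters commute neither with each other nor with homology classes.

Attach a variable $\mu_j$ to each strand. The automorphism $\phi_{\sigma_k}$ exchanges $\mu_k$ and $\mu_{k+1}$ and fixes the $\mu_i$ and $a_{ij}$ with $i,j\ne k,k+1$. For $i\neq k,k+1$ it sends
$$
\begin{aligned}
a_{k,k+1}&\mapsto -a_{k+1,k}, & a_{k+1,k}&\mapsto-\mu_k a_{k,k+1}\mu_{k+1}^{-1},\\
a_{k+1,i}&\mapsto a_{ki}, & a_{ki}&\mapsto a_{k+1,i}-a_{k+1,k}a_{ki},\\
a_{i,k+1}&\mapsto a_{ik}, & a_{ik}&\mapsto
\begin{cases}a_{i,k+1}-a_{ik}a_{k,k+1}& i<k,\\ a_{i,k+1}-a_{ik}\mu_ka_{k,k+1}\mu_{k+1}^{-1}& i>k+1.\end{cases}
\end{aligned}\tag{1.1}
$$
Composing along a braid word gives $\phi_B$. After adding an idle strand $0$, define $\Phi^L_B,\Phi^R_B$ by
$$\phi_B(a_{i0})=\sum_j(\Phi^L_B)_{ij}a_{j0},\qquad \phi_B(a_{0j})=\sum_i a_{0i}(\Phi^R_B)_{ij}.$$
Put $\mathbf C=(c_{ij})$, $\mathbf E=(e_{ij})$, and
$$\mathbf A_{ij}=\begin{cases}a_{ij}&i<j\\ 1+\mu_i&i=j\\ a_{ij}\mu_j&i>j,\end{cases}\qquad
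\mathbf B_{ij}=\begin{cases}b_{ij}&i<j\\ 0&i=j\\ b_{ij}\mu_j&i>j.\end{cases}$$
In all these matrices, finally substitute $\mu_j=\mu_{[j]}$. Let $\boldsymbol\lambda$ be the diagonal matrix whose $i$-th entry is $\lambda_{[i]}$ if strand $i$ is the first strand of its component, and $1$ otherwise.

**Theorem 1.1** ([EENS, Theorem 1.1]). *After a Legendrian isotopy, the Reeb chords of $\Lambda_K$ are in graded bijection with the letters $a_{ij},b_{ij},c_{ij},e_{ij}$. The Legendrian DGA is then $\mathcal A_n$ with the differential*
$$
\begin{aligned}
\partial\mathbf A&=0,\\
\partial\mathbf B&=-\boldsymbol\lambda^{-1}\mathbf A\boldsymbol\lambda+\Phi^L_B\,\mathbf A\,\Phi^R_B,\\
\partial\mathbf C&=\mathbf A\boldsymbol\lambda+\mathbf A\,\Phi^R_B,\\
\partial\mathbf E&=\mathbf B(\Phi^R_B)^{-1}+\mathbf B\boldsymbol\lambda^{-1}-\Phi^L_B\,\mathbf C\boldsymbol\lambda^{-1}+\boldsymbol\lambda^{-1}\mathbf C(\Phi^R_B)^{-1}.
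\end{aligned}
$$

As in [EENS], the formulas hold for a suitable almost complex structure, spin structure and choice of capping orientations. Braid words are traversed from right to left, $\sigma_k$ is a counterclockwise half twist, and longitudes are those of the blackboard framing of the closed braid.

### 1.3. Strategy and outline of paper

We arrange that $K$ meets a vertical plane perpendicularly in $2n$ points, and that the Reeb chords are the segments between these points. The plane cuts the Legendrian into two halves. The oriented lines in the plane form one member of a pencil of conics in $T^*S^2$. Using this pencil, we show that the boundary of a rigid disk can change halves only at specified punctures. We also show that the differential can jump only when three of the points become collinear.

We may therefore feed the braid into one half, starting from the trivial braid, and record the jumps. The jumps of the chords $c_{ij}$ and $e_{ij}$ involve two unknown integers. The equation $\partial^2=0$ for the full twist determines $\partial\mathbf C$ up to a third. All three are units because the closure of $\sigma_1\in B_2$ is unknotted. The only disks that we actually count are two bigons.

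Several ingredients come from earlier work. Disks on a Legendrian pinched along a slice are confined by a holomorphic projection in [EES2, EK]. Intersections of conormal disks with complex curves are used in [EENS2]. The substitution at a triple point is the analogue of Chekanov's [C], which Kálmán composed along loops [K]. The ordered products in Section 4.4 are the Stokes matrices of Cecotti–Vafa wall-crossing [CV]. No lemma of [EENS] is used.

Section 2 states the general facts that we need. Section 3 constructs the Legendrians and states the confinement result, Theorem 3.2. Section 4 deduces Theorem 1.1. The proof of Theorem 3.2 is deferred to Section 5.

## 2. Oriented Lines and Legendrian Homology

This section fixes the complex structure and lists the foundational results on which the proof depends.

### 2.1. The space of oriented lines

A point $(q,p)\in U^*\mathbb R^3$ determines an oriented line $(p,y)\in T^*S^2$, where $y=q-\langle q,p\rangle p$, and a *height* $\langle q,p\rangle$. Since $p\,dq=d\langle q,p\rangle-y\,dp$, this identifies $U^*\mathbb R^3$ with $J^1(S^2)$. A Reeb chord is a pair of points of the Legendrian over the same oriented line. We call them its *top* and *bottom*. The difference of their heights is its *action*.

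We identify $T^*S^2$ with the quadric $\{z\in\mathbb C^3: z_1^2+z_2^2+z_3^2=1\}$ by
$$z=\rho p+iy/\rho,\qquad \rho\ge1,\quad \rho^2-|y|^2/\rho^2=1 .$$
Then $\operatorname{Im}z\cdot d\operatorname{Re}z=y\,dp$. So the complex structure of the quadric is compatible with $dp\wedge dy$. The group $O(3)$ acts holomorphically.

### 2.2. Legendrian homology

A *disk* is a holomorphic disk in $T^*S^2$ with one positive puncture, together with a lift of its boundary arcs to the Legendrian. The boundary starts at the top of the positive chord $x$ and ends at its bottom. Along the way it spells a word $w$ in chords and homotopy classes of paths. We write $x\to w$ and call $|x|-|w|$ the *index*. Disks of index $1$ are *rigid*. A constant disk must have at least two negative punctures.

We use the following facts from [EES1, EES2, EES3]; see in particular [EES3, Section 2]. Breaking and gluing concatenate boundary arcs, so the facts hold with the homotopy class of every arc recorded.

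**(F1)** The area of a disk $x\to w$ is the action of $x$ minus the total action of $w$. If Legendrians converge to one with nondegenerate chords, their disks subconverge to trees of disks, and indices add. Where three sheets pass through one point, a tree may contain a constant triangle.

**(F2)** After a small generic perturbation, the signed count of rigid disks satisfies $\partial^2=0$. The resulting DGA is a Legendrian isotopy invariant, up to stable tame isomorphisms that fix homology classes. Signs depend on a spin structure and on an orientation of a capping operator at each chord. For a framed Legendrian, this operator depends only on the framed pair of tangent planes at the chord. Reversing its orientation replaces $x$ by $-x$. Changing the spin structure multiplies paths by the holonomy of a $\{\pm1\}$ local system.

**(F3)** In a generic one-parameter family without births or deaths of chords, the differential changes only at finitely many moments. At each there is a disk $x\to w$ of index $0$, and a substitution $x\mapsto x+mw$, with $m\in\mathbb Z$, carries the old differential to the new one. If $x$ occurs at most once among the negative punctures of each rigid disk, the jump is given by ordinary two-level gluing. In that case $m$ is the sign of the disk in the parametrized moduli space.

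We also need the simplest case of local Floer homology.

**Lemma 2.1.** *Suppose that two framed sheets meet cleanly along a circle tangent to their first framing vectors. Let a small perturbation replace the circle by two chords $x,y$ with $|x|=|y|+1$. Then the small strips $x\to y$ along the two arcs of the circle have signed counts $+1$ and $-1$, in some order.*

*Proof.* By monotonicity the strips stay near the circle. Their counts form the local Floer complex and do not depend on the complex structure or on the perturbation [P]. Near the circle, the sheets are the products of the zero section of $T^*S^1$ with two transverse lines in $\mathbb C$. For the product complex structure the strips are the two evident bigons, and these have opposite signs [EES2, Lemma 4.18]. ∎

## 3. The Differential and a Vertical Plane

We now put the conormal lift in a special position and state what this position implies for disks.

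### 3.1. Models and their Reeb chords

Let $\mathbf r(s)=(\cos s,\sin s,0)$ parametrize the round unknot $U$, and let $\mathbf k=(0,0,1)$. At angle $s$ we identify $\mathbb R^2$ with the span of $\mathbf r(s),\mathbf k$. Let $V\subset\mathbb R^3$ be the vertical plane containing the angles $s=0$ and $s=\pi$.

Describe a closed braid by distinct points $g_i(s)\in\mathbb R^2$ that are locally constant where $|\sin s|\le\frac12$. Let $K$ have the strands
$$q_i(s)=\mathbf r(s)+\eta f_i(s),\qquad f_i(s)=e^{M\cos s}g_i(s).$$
Let $\Lambda$ be the Legendrian with generating family $F(p,q)=\langle p,q\rangle+\delta\cos s$ on $S^2\times K$. It consists of the lines through $q=q_i(s)$ whose direction satisfies
$$\langle p,\dot q\rangle=\delta\sin s,\tag{3.1}$$
placed at height $F$.

We fix a small $\delta>0$. Given a compact family of braids $g$, we take $M\geq1$ large and then $\eta$ small. For constant $g$ we also allow $M$ to decrease to $\delta$, and then $M=\delta$ to decrease toward $0$, with $\eta$ fixed. We call all these Legendrians *models*.

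Define $t$ on $\Lambda$ by requiring the projection of $p$ to $\mathbb R^2$ to have direction $(\cos t,\sin t)$. In the coordinates $(s,t)$, every sheet of a model is $C^1$-close to $\Lambda_U$. The *front half* is $0\le s\le\pi$, and the *back half* is $\pi\le s\le2\pi$.

**Lemma 3.1.** *A model is Legendrian isotopic to $\Lambda_K$. Its chords are nondegenerate, and they are the oriented segments between the $2n$ points of $K\cap V$:*

| chord | top over | bottom over | degree |
|---|---|---|---|
| $x_{ij}$, $i\neq j$ | $q_i(\pi)$ | $q_j(\pi)$ | $0$ |
| $b_{ij}$, $i\ne j$ | $q_i(0)$ | $q_j(0)$ | $1$ |
| $c_{ij}$ | $q_i(\pi)$ | $q_j(0)$ | $1$ |
| $e_{ij}$ | $q_i(0)$ | $q_j(\pi)$ | $2$ |

We call $x_{ij},b_{ij}$ *short* and $c_{ij},e_{ij}$ *long*.

*Proof.* Double points of the projection correspond to critical points of $F(p,q)-F(p,q')$ with $q\ne q'$. Order the pair so that $p=(q-q')/|q-q'|$. What remains is a critical point of
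$$\mathcal L(s,s')=|q-q'|+\delta(\cos s-\cos s').$$
Since $\mathcal L>0$, the Legendrian stays embedded as $\delta$ is decreased to $0$, where it is $\Lambda_K$. For a generating family with one-dimensional fiber, the degree of a chord is the Morse index of the difference function minus $2$. The difference has a maximum in $p\in S^2$, so the degree is the Morse index of $\mathcal L$.

By (3.1), a critical segment is nearly perpendicular to $K$. So either $s'\approx s+\pi$, or $s'=s+\eta\xi$ with $\xi$ bounded and the ends on different strands. In the first case $\mathcal L$ has a unique critical point in $s'$, a nondegenerate maximum. Its value is
$$\ell(s)=2+2\delta\cos s+O(\delta^2)+O(\eta).$$
In the second case $\mathcal L/\eta$ tends smoothly to $\sqrt{|f_i-f_j|^2+\xi^2}+\delta\xi\sin s$ as $\eta\to0$. This has a unique critical point in $\xi$, a nondegenerate minimum, and we obtain
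$$\ell(s)/\eta=e^{M\cos s}\,|g_i-g_j|\sqrt{1-\delta^2\sin^2s}+O(\eta).$$
Both estimates hold in $C^2$.

Near $V$ the model is symmetric under reflection in $V$, so $\ell$ is even about $0$ and about $\pi$. With our parameters, $\ell$ therefore has a nondegenerate maximum at $0$, a nondegenerate minimum at $\pi$, and no other critical point. This persists for constant $g$ as $M=\delta\to0$. Indeed, $\ell$ is then constant at $\delta=0$, so $\ell'$ is a positive multiple of $-\sin s+O(\delta+\eta)$. ∎

### 3.2. Generators

We frame $\Lambda$ by $(\partial_s,\partial_t)$. At a chord, reflection in $V$ splits the tangent space of $T^*S^2$ into two complex lines. One contains both vectors $\partial_s$ and the other both vectors $\partial_t$. The framed pair of planes is thus determined by two angles. For each of the four types of chord, these angles stay in fixed intervals. We can therefore orient the capping operators uniformly for each type. The orientations of the individual $b_{ij}$ will be adjusted in Lemma 4.1.

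Put a base point at $(s,t)=(\pi,0)$ on each strand. From the $i$-th base point, let $\mu_i$ be the loop on which $t$ increases by $2\pi$, and let $\lambda_i$ be the path on which $s$ increases by $2\pi$. We compute in the algebra of composable words, where noncomposable products are zero. There $\mu=\sum\mu_i$ and $\lambda=\sum\lambda_i$ are commuting units.

For a real number $\theta$ representing the direction of $g_i(\pi)-g_j(\pi)$, let $x_{ij}[\theta]$ be the chord $x_{ij}$ with both ends joined to base points by letting $t$ run from $\theta$ to $0$. Thus
$$x_{ij}[\theta+2\pi]=\mu\,x_{ij}[\theta]\,\mu^{-1}.\tag{3.2}$$
Let $\mathcal T$ be the subalgebra generated by these elements and the $\mu_i^{\pm1}$. It is graded by *length*, the number of chords in a word.

The *standard configuration* is $g_i=(-\epsilon4^i,2^i)$ for a small $\epsilon>0$. It lies on a nearly vertical parabola, and no two of its segments are parallel. For this configuration we set
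$$a_{ij}=x_{ij}[\theta]\ \text{ with }\theta\approx\tfrac\pi2\quad(i>j),\qquad a_{ij}=-x_{ij}[\theta]\ \text{ with }\theta\approx-\tfrac\pi2\quad(i<j).\tag{3.3}$$
When there are several strands, the configuration at $s=0$ will always be standard. We join the ends of $b_{ij},c_{ij},e_{ij}$ to base points inside the front half, keeping $-\frac{5\pi}4<t<\frac{3\pi}4$.

To pass to $\mathcal A_n$, use the paths $\lambda_i$, omitting the first on each component, to join all base points of that component. This turns $\mu_i$ into $\mu_{[i]}$ and $\operatorname{diag}(\lambda_i)$ into $\boldsymbol\lambda$.

### 3.3. Confinement of disks

We will vary the two halves independently, and for this we need disks with boundary on two models. Given models $\Lambda',\Lambda''$ with the same parameters, raise the height of $\Lambda''$ by $\frac12$. The chords with top on $\Lambda'$ and bottom on $\Lambda''$ are then long chords $c_{ij},e_{ij}$ as in Lemma 3.1, of action about $\frac32$.

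A disk with its positive puncture at such a chord is a *mixed disk* for $(\Lambda',\Lambda'')$. By (F1) it has exactly one negative puncture at such a chord. Its other punctures are short chords of $\Lambda'$ before that puncture, and short chords of $\Lambda''$ after it. Mixed disks therefore define a sub-DGA for $\Lambda'\sqcup\Lambda''$. The remaining chords between $\Lambda'$ and $\Lambda''$ cannot occur in these disks or their limits, so their degenerations do not affect this sub-DGA.

**Theorem 3.2.** *Every nonconstant disk on a model, and every nonconstant mixed disk, has the following properties.*

1. *Its index is at least $1$.*
2. *If it is rigid with positive puncture $b_{ij}$ or $c_{ij}$, its boundary lies in one half. If it is rigid with positive puncture $e_{ij}$, the parts of its boundary before and after its negative puncture of degree $1$ lie in opposite halves.*
3. *If its only puncture is $c_{ij}$, then $t$ changes by approximately $\pm\pi$ along its boundary.*

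A constant disk requires three collinear points in $V$. If there are no constant disks, rigid disks cannot break, and small perturbations have no disks of index $0$. Hence (F1) gives the following.

**Corollary 3.3.** *In the absence of constant disks, the signed count of rigid disks $x\to w$ is independent of the small perturbation and is constant in families of models. It depends only on the Legendrian near the halves on which the boundary lies.*

In particular, the disks $e\to\cdots c\cdots$ of a model can be counted as mixed disks for any pair of models containing the two relevant halves.

By Theorem 3.2(2), only the following words occur in the differential, where $w,w'\in\mathcal T$:
$$
\begin{aligned}
\partial b&:\quad w,\quad \lambda^{-1}w\lambda;\\
\partial c&:\quad w,\quad w\lambda;\\
\partial e&:\quad w\,c\,\lambda^{-1}w',\quad \lambda^{-1}w\,c\,w',\quad w\,b\,\lambda^{-1}w',\quad \lambda^{-1}w\lambda\,b\,w' .
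\end{aligned}\tag{3.4}
$$
In each consecutive pair, the first word starts in the front half and the second starts in the back half.

## 4. Combinatorial Computation of the Differential

We begin with partial information about the trivial braid and then introduce the crossings. Let $\Lambda_0$ be the model whose configuration is constant and standard.

### 4.1. The trivial braid

**Lemma 4.1.** *For a suitable spin structure and suitable orientations of the chords $b$ and $e$, the differential of $\Lambda_0$ satisfies*
$$\partial b_{ij}=a_{ij}-\lambda^{-1}a_{ij}\lambda,\qquad \partial\mathbf C=D+D'\lambda,\qquad \partial\mathbf E=-\mathbf C\lambda^{-1}+\lambda^{-1}\mathbf C+(\text{words containing some }b).$$
*Here $D,D'$ are matrices over $\mathcal T$. Both have length-zero part $\nu(1+\mu)I$, where the integer $\nu$ is independent of $n$.*

*Proof.* By Corollary 3.3 we may let $M=\delta\to0$. In the limit the model is rotation invariant. The pairs $b_{ij},x_{ij}$ and $e_{ij},c_{ij}$ lie on clean circles of double points, and actions are Euclidean lengths.

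A word in $\partial b_{ij}$, or a word in $\partial e_{ij}$ containing some $c$, traces a polygonal path between the ends of a segment congruent to the positive chord. No three of the points are collinear. By (F1) and the strict triangle inequality, the only chord in the word is therefore $x_{ij}$, respectively $c_{ij}$. Lemma 2.1 now gives these terms up to a sign for each $(i,j)$.

We absorb the first sign into $b_{ij}$. The second is a count of mixed disks for two one-strand models. These deform to $g=0$, so this sign is independent of $(i,j)$, and we absorb it into the orientation of type $e$.

A disk with no negative puncture has its boundary on one strand. So the length-zero part of $\partial\mathbf C$ is diagonal, with each entry equal to $\partial c$ for the one-strand model $g=0$. By Theorem 3.2,
$$\partial c=\nu_1+\nu_\mu\mu+\nu_\lambda\lambda+\nu_{\lambda\mu}\lambda\mu .$$
The reflections $s\mapsto-s$ and $t\mapsto-t$ are holomorphic symmetries of this model, and they permute the four boundary classes transitively. A change of framing alters the count in a fixed class only by a sign. So the four coefficients have the same absolute value.

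The product of the two reflections preserves the framing up to homotopy, so it affects all four counts by one common sign $\varepsilon$. Thus $\nu_1=\varepsilon\nu_{\lambda\mu}$ and $\nu_\mu=\varepsilon\nu_\lambda$, and hence $\partial c=\nu(1\pm\mu)(1\pm\lambda)$.

Twist the spin structures of all models by a local system pulled back from $\Lambda_U$, so that both signs become $+$. This preserves the formulas already obtained, after possibly reversing the orientation of type $e$. ∎

### 4.2. Triple points

Let $\gamma$ be a path of configurations that starts at the standard one. We take it generic: at finitely many moments three points are collinear or two lie on a horizontal line, and these events occur transversely and one at a time.

Let $\Lambda_\tau$ be the model whose front half traces $\gamma|_{[0,\tau]}$ and whose back half is the mirror image of its front half. As $\tau$ increases, the points at $s=0$ stay fixed and those at $s=\pi$ move. We follow all generators continuously. Write $\mathbf 1_{ij}$ for the matrix units.

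**Lemma 4.2.** *There are integers $\alpha,\beta$, independent of $n$ and $\gamma$, such that the differential of $\Lambda_\tau$ changes only by the following substitutions.*

1. *When three points of $\gamma$ are collinear, with $j$ between $i$ and $k$, integer multiples of $x_{ij}x_{jk}$ and $x_{kj}x_{ji}$ are added to $x_{ik}$ and $x_{ki}$.*
2. *When $g_i-g_j$ passes counterclockwise through the direction $0$,*
$$\mathbf C\mapsto(I-\alpha\,x_{ij}[0]\mathbf 1_{ij})\,\mathbf C,\qquad \mathbf E\mapsto\mathbf E\,(I+\beta\,x_{ji}[-\pi]\mathbf 1_{ji}).$$
*A clockwise passage gives the inverse substitution.*

*The same holds for mixed disks, except that $\mathbf E$ is unchanged for $(\Lambda_\tau,\Lambda_0)$ and $\mathbf C$ is unchanged for $(\Lambda_0,\Lambda_\tau)$.*

*Proof.* A collinear triple in $V$ contains at most one point at $s=0$. If it contains none, we are in case (1). Seen from $s=\pi$, the points at $s=0$ lie within an angle $O(\eta)$ of the horizontal. So the other triples occur near the moments in (2), once for each point $q_m(0)$. They support the constant triangles
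$$c_{im}\to x_{ij}[0]\,c_{jm},\qquad e_{mi}\to e_{mj}\,x_{ji}[-\pi].$$
All these constant triangles have index $0$.

Perturb the family generically. By (F1) and Theorem 3.2(1), every disk of index $0$ is a small triangle near one of the constant ones. So (F3) gives substitutions of the stated shape.

A long chord occurs at most once among the negative punctures of a rigid disk. Hence the coefficients in (2) are the signed numbers of small triangles. Such a number depends only on the three moving framed sheets near the triple point. It is unchanged when these data are deformed, because the triangles remain small and cannot break.

The local data are the positions of three collinear points, in the order $m,j,i$, and velocities that produce a transverse counterclockwise passage. They form a connected set, and our capping orientations are uniform. This gives one integer $-\alpha$ for the first kind of triangle and one integer $\beta$ for the second. Reversing time gives the clockwise case.

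Among mixed disks, the first kind occurs only when the model carrying the tops moves. The second occurs only when the model carrying the bottoms moves. ∎

### 4.3. The constraint from $\partial^2=0$

Suppose that $\gamma$ ends at the standard configuration, and renumber the points there by position. The composite of the substitutions consists of an automorphism $\psi$ of $\mathcal T$ and invertible matrices $L,R$ over $\mathcal T$, with
$$\mathbf C\mapsto L\mathbf C,\qquad\mathbf E\mapsto\mathbf ER .$$
At every stage, the image of $a_{ij}$ is the front part of $\partial b_{ij}$. So the substitutions in $\mathcal T$ are independent of the perturbation, and $\psi,L,R$ are the same in the three families of Lemma 4.2.

Let $\Lambda[\gamma]$ be the model with $\gamma$ in the front half and the constant braid in the back half.

**Proposition 4.3.** *We have*
$$\psi(D)=LDR,\qquad\psi(D')=LD'R.\tag{4.1}$$
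*The differential of $\Lambda[\gamma]$ satisfies*
$$\partial b_{ij}=\psi(a_{ij})-\lambda^{-1}a_{ij}\lambda,\qquad\partial\mathbf C=DR+D'\lambda,\qquad\partial\mathbf E=-L\mathbf C\lambda^{-1}+\lambda^{-1}\mathbf CR^{-1}+Z,$$
*where $Z$ consists of the words containing some $b$.*

*Proof.* We apply Corollary 3.3. The back parts of $\partial b_{ij}$ and $\partial\mathbf C$ are those of $\Lambda_0$. The front parts are those of the last member of the family $\Lambda_\tau$, namely $\psi(a_{ij})$ and $X=L^{-1}\psi(D)$.

The disks $e\to\cdots c\cdots$ that start in the front half are counted using $(\Lambda_\tau,\Lambda_0)$, which turns $-\mathbf C\lambda^{-1}$ into $-L\mathbf C\lambda^{-1}$. Those that start in the back half are counted using $(\Lambda_0,\Lambda_\tau)$, which turns $\lambda^{-1}\mathbf C$ into $\lambda^{-1}\mathbf CR^{-1}$.

Now map the words of degree $0$ to the skew Laurent ring $\bigoplus_k\mathcal T\lambda^k$ in which $\lambda^{-1}w\lambda=\psi(w)$. This kills each $\partial b_{ij}$, and hence $\partial Z$. The equation $\partial^2\mathbf E=0$ becomes
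$$LX\lambda^{-1}+LD'=\psi(XR^{-1})\lambda^{-1}+\psi(D')R^{-1}.$$
The coefficient of $\lambda^0$ gives $\psi(D')=LD'R$. The coefficient of $\lambda^{-1}$ gives $\psi(D)=LX=\psi(XR^{-1})$. Therefore $X=DR$ and $\psi(D)=LDR$. ∎

From now on we fix parameters that work for the finitely many paths used below. Then $D$ and $D'$ are the same for all paths with $n$ strands.

### 4.4. The full twist

Let $\mathbf A_\alpha$ be $\mathbf A$ with every $a_{ij}$ replaced by $\alpha a_{ij}$.

**Lemma 4.4.** *We have $\nu(\alpha-\beta)=0$ and $D=D'=\nu\mathbf A_\alpha$.*

*Proof.* Let $\gamma$ rotate the standard configuration rigidly through $2\pi$. No three of its points become collinear, so $\psi(w)=\mu w\mu^{-1}$ by (3.2). The matrices $L$ and $R$ have length-zero part $I$.

*A solution of $\psi(W)=LWR$ is determined by its length-zero part.* Suppose that this part vanishes. Then the part of $W$ of lowest length is fixed by conjugation with $\mu$. On words of positive length, conjugation raises the initial exponent of $\mu$ by one, so it fixes no nonzero finite sum. Hence $W=0$.

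If $\nu=0$, this proves the lemma. Otherwise set $\mu=1$ in (4.1) and compare terms of length one. Each $g_i-g_j$ passes the direction $0$ once, so the $(i,j)$ entry gives $2\nu(\beta-\alpha)x_{ij}=0$. Thus $\alpha=\beta$.

It remains to show that $\mathbf A_\alpha$ is a solution. For a configuration without horizontal segments, put
$$S_-=\prod_{-\pi<\theta<0}(I-\alpha\,x_{ij}[\theta]\mathbf 1_{ij}),\qquad S_+=\prod_{0<\theta<\pi}(I+\alpha\,x_{ij}[\theta]\mathbf 1_{ij}).$$
The products run over the chords with direction in the given range, in order of increasing $|\theta|$.

Consider an event of type (2), with factors $L_1=I-\alpha x_{ij}[0]\mathbf 1_{ij}$ and $R_1=I+\alpha x_{ji}[-\pi]\mathbf 1_{ji}$. The product $S_-$ loses its first factor $L_1$ and gains a last factor $R_1^{-1}$. The product $S_+$ gains a first factor $L_1^{-1}$ and loses its last factor $\mu R_1\mu^{-1}$. So $S=S_-+S_+\mu$ satisfies
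$$S_{\rm before}=L_1\,S_{\rm after}\,R_1 .$$
Composing over all events gives $\psi(S)=LSR$.

In the standard configuration, $g_i-g_j$ has direction $\frac\pi2+\arctan(\epsilon(2^i+2^j))$ for $i>j$. So in neither product does a factor with indices $(i,j)$ precede one with indices $(j,k)$. Both products are therefore linear in the chords, and (3.3) gives $S=\mathbf A_\alpha$. ∎

### 4.5. The constants

**Lemma 4.5.** *We have $\nu=\pm1$ and $\alpha=\beta=\pm1$.*

*Proof.* Take $n=2$ and let $\gamma$ be the counterclockwise half twist. By (3.2) and (3.3),
$$\psi(a_{12})=-a_{21},\qquad\psi(a_{21})=-\mu a_{12}\mu^{-1}.$$
Also $\partial\mathbf C=\nu\mathbf A_\alpha(R+\lambda)$.

Suppose that a prime $\pi_0$ divides $\nu\alpha$. For every $h\in\mathbb Z/\pi_0$, the assignment
$$\lambda\mapsto1,\qquad\mu\mapsto-1,\qquad a_{12}\mapsto h,\qquad a_{21}\mapsto-h$$
kills $\partial b_{12}$, $\partial b_{21}$ and $\partial\mathbf C$. So the degree $0$ homology of the DGA is not generated by $H_1(\Lambda)$.

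But the closure of this braid is the unknot, whose one-strand model has no chord of degree $0$. This contradicts (F2). Hence $\nu\alpha=\pm1$, and $\alpha=\beta$ by Lemma 4.4. ∎

Reversing the orientations of all $x$ and $b$ changes the signs of $\alpha$ and $\beta$. Reversing those of all $c$ and $e$ changes the sign of $\nu$. So we may assume that $\alpha=\beta=\nu=1$, and then $D=D'=\mathbf A$.

### 4.6. Proof of Theorem 1.1

Represent $\sigma_k^{\pm1}$ by rotating $g_k,g_{k+1}$ through $\pm\pi$ about their midpoint, perturbed to be generic. Let $\gamma$ be the concatenation that represents $B$. Lemma 3.1 applied to $\Lambda[\gamma]$ gives the assertion about chords, and $\partial\mathbf A=0$ for degree reasons.

We first identify $\psi,L,R$. Let $\psi_1,L_1,R_1$ be the substitution belonging to one letter $\sigma_k$ of $\gamma$. This letter contains exactly one event of type (2), as $g_k-g_{k+1}$ turns from about $-\frac\pi2$ to about $\frac\pi2$. No point crosses the segment between $g_k$ and $g_{k+1}$, so the two chords along that segment are simply transported. After renumbering, Lemma 4.2 and (3.3) give
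$$c_{km}\mapsto c_{k+1,m}-a_{k+1,k}c_{km},\quad c_{k+1,m}\mapsto c_{km},\qquad e_{mk}\mapsto e_{m,k+1}-e_{mk}a_{k,k+1},\quad e_{m,k+1}\mapsto e_{mk}.$$
Thus the columns of $\mathbf C$ transform like $(a_{i0})$, and the rows of $\mathbf E$ transform like $(a_{0j})$.

Apply (4.1) to the initial parts of $\gamma$ that end just before and just after this letter. Comparing the two equations gives $\psi_1(\mathbf A)=L_1\mathbf AR_1$. For $i,j\ne k,k+1$, this says that $\mathbf A_{ij}$ is fixed and that
$$\mathbf A_{ki}\mapsto\mathbf A_{k+1,i}-a_{k+1,k}\mathbf A_{ki},\quad \mathbf A_{k+1,i}\mapsto\mathbf A_{ki},\quad \mathbf A_{ik}\mapsto\mathbf A_{i,k+1}-\mathbf A_{ik}a_{k,k+1},\quad\mathbf A_{i,k+1}\mapsto\mathbf A_{ik}.$$
On the remaining block it says
$$\begin{pmatrix}1+\mu_k&a_{k,k+1}\\ a_{k+1,k}\mu_k&1+\mu_{k+1}\end{pmatrix}\mapsto\begin{pmatrix}1+\mu_{k+1}&-a_{k+1,k}\\-\mu_ka_{k,k+1}&1+\mu_k\end{pmatrix}.$$
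These are exactly the formulas (1.1), so $\psi_1=\phi_{\sigma_k}$.

For a letter $\sigma_k^{-1}$, the substitutions in $\mathbf C$, $\mathbf E$, $a_{k,k+1}$ and $a_{k+1,k}$ are the inverse ones. The equation $\psi_1(\mathbf A)=L_1\mathbf AR_1$ again determines $\psi_1$, and inverting the identity just checked shows that $\phi_{\sigma_k}^{-1}$ solves it. Composing over all letters, we obtain
$$\psi=\phi_B,\qquad L=\Phi^L_B,\qquad R=\Phi^R_B .$$
Proposition 4.3 now gives the formulas for $\partial\mathbf B$ and $\partial\mathbf C$, and the last two terms of $\partial\mathbf E$.

It remains to find $Z$. We have
$$\partial(\mathbf BR^{-1}+\mathbf B\lambda^{-1})=(L\mathbf AR-\lambda^{-1}\mathbf A\lambda)(R^{-1}+\lambda^{-1})=\partial(L\mathbf C\lambda^{-1}-\lambda^{-1}\mathbf CR^{-1})=\partial Z.$$
So every entry of $Z-\mathbf BR^{-1}-\mathbf B\lambda^{-1}$ is a cycle. By (3.4) it is a combination of words $\lambda^{-1}w\lambda\,b_{ij}w'$ and $w\,b_{ij}\lambda^{-1}w'$. The two kinds have different total exponents of $\lambda$, so each kind forms a cycle by itself.

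For the first kind,
$$\partial(\lambda^{-1}w\lambda\,b_{ij}w')=\lambda^{-1}w\,\lambda\,\psi(a_{ij})w'-\lambda^{-1}wa_{ij}\,\lambda\,w'.$$
Among the words that occur, consider those with $w$ of maximal length. Their second terms are distinct, and they have more chords before $\lambda$ than any other term. They cannot cancel, so no word of the first kind occurs. The same argument with the longest $w'$ excludes the second kind. Hence $Z=\mathbf BR^{-1}+\mathbf B\lambda^{-1}$.

Passing to $\mathcal A_n$ as in Section 3.2 completes the proof. ∎

## 5. A Pencil of Conics and Holomorphic Disks

In this section we prove Theorem 3.2. The argument uses only functions of one complex variable. It applies equally to mixed disks, since raising a model does not change its projection.

### 5.1. The pencil

On the quadric put
$$u=z_1+iz_2,\qquad v=z_1-iz_2,\qquad G=u/v,\qquad\zeta=\tfrac1{2i}\log G .$$
The conic $Y=\{u=v\}$ consists of the oriented lines in $V$. It contains all chords. On $\Lambda_U$ one computes
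$$u=\chi e^{is},\qquad v=\chi e^{-is},\qquad \chi=\rho\cos t+\tfrac i\rho\sin^2t,\qquad z_3=\sin t\,\bigl(\rho-\tfrac i\rho\cos t\bigr).\tag{5.1}$$
Here $\chi\ne0$ and $0\le\arg\chi\le\pi$. Since a model is $C^1$-close to $\Lambda_U$, it has two properties.

**(a)** The function $\arg(uv)$ has a continuous branch on the model. This branch has equal values at the ends of a short chord. It is larger by $2\pi$ at the bottom of a long chord ($t\approx\pi$) than at the top ($t\approx0$).

**(b)** A branch of $\vartheta=\operatorname{Re}\zeta$ is $C^1$-close to $s$. By (3.1), the circles $s\in\pi\mathbb Z$ project into $Y$. So these circles are exactly the set $\vartheta\in\pi\mathbb Z$, and the only value of $G$ on the model that lies in $[0,\infty]$ is $1$.

Near one of these circles, normalize $\zeta$ to vanish on it. Then $\operatorname{Im}\zeta=\kappa\operatorname{Re}\zeta$ for a smooth function $\kappa$ on the model, which we call the *slope*.

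**Lemma 5.1.** *A chord with top at $s=\pi$ has $\kappa_{\rm top}>\kappa_{\rm bot}$. A chord with top at $s=0$ has $\kappa_{\rm top}<\kappa_{\rm bot}$.*

*Proof.* The slopes differ, since otherwise both tangent planes would lie in one real hyperplane. By continuity it therefore suffices to treat $M\ge1$ and $\eta$ small.

We have $|u|^2-|v|^2=4\langle q\times p,\mathbf k\rangle$ and $\dot q=\mathbf k\times q+\eta\dot f$. So (3.1) gives
$$\operatorname{Im}\zeta=h\,(\eta\langle p,\dot f\rangle-\delta\sin s),$$
where $h$ is a positive function of the oriented line. At $s\in\pi\mathbb Z$ we have $\dot f=0$ and $\ddot f=-M\cos s\,f$. Hence
$$\kappa=-h\cos s\;\frac{\delta+\eta M\langle p,f\rangle}{\partial_s\vartheta}.$$
The numerator is small and positive, and the denominator is close to $1$. At the ends of a long chord, $\cos s$ has opposite signs, which proves the claim in that case.

At a short chord the numerator is larger at the top by $\eta M|f_i-f_j|$. The denominators differ by $O(\eta M|f_i-f_j|)$, as the $2$-jets of the two strands do. Since the numerator is small, the fraction is larger at the top. ∎

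### 5.2. Proof of Theorem 3.2

Suppose first that a disk lies in $Y$. Each boundary arc then stays over one point of $K\cap V$. The negative chords form a polygonal path between the ends of the positive chord, and the terms $\delta\cos s$ in the actions cancel. By the triangle inequality the area is at most $0$, so the disk is constant.

Now take a nonconstant disk, with domain $\Delta$, and regard $u,v,G$ as functions on $\Delta$. Since $G=1$ at the punctures and the disk does not lie in $Y$, the function $G$ is nonconstant. By (a), the number of zeros of $uv$ is
$$N=\#\{\text{long positive punctures}\}-\#\{\text{long negative punctures}\}\in\{0,1\}.$$

*Step 1: the preimage of a ray.* Let $\Gamma$ be the set of interior points of $\Delta$ where $G\in[0,\infty]$. By (b) and the argument principle, $G$ takes each value in $[0,1)$ as often as $u$ vanishes. It takes each value in $(1,\infty]$ as often as $v$ vanishes. At least one of these two numbers is zero. Since $G$ is open, it does not take the value $1$ in the interior.

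Thus $\Gamma$ is empty if $N=0$. If $N=1$, it is a single arc that starts at the zero or pole of $G$, and $G\to1$ along it. The limit set of this arc is a connected subset of $\partial\Delta$ on which $G=1$. It contains no interval, because $G$ is nonconstant. So it is a single point $z_*$.

*Step 2: exceptional punctures.* Call a puncture *exceptional* if it is positive with top at $s=\pi$, or negative with top at $s=0$. We claim that an exceptional puncture must be $z_*$.

Take a puncture outside the closure of $\Gamma$, and normalize $\zeta$ to vanish there. Then $\operatorname{Re}\zeta\ne0$ at nearby interior points. Replacing $\zeta$ by $-\zeta$ does not change slopes, so assume $\operatorname{Re}\zeta>0$.

The function $\zeta$ has no other zero on the nearby boundary. At such a zero, the tangential derivatives of $\operatorname{Re}\zeta\ge0$ and of $\operatorname{Im}\zeta=\kappa\operatorname{Re}\zeta$ would both vanish, contradicting Hopf's lemma. So $\arg\zeta=\arctan\kappa$ on the boundary.

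Use a coordinate $re^{i\varphi}$ in the upper half-plane, centered at the puncture. The Cauchy–Riemann equations give
$$r\frac d{dr}\int_0^\pi\log|\zeta(re^{i\varphi})|\,d\varphi=\arg\zeta(-r)-\arg\zeta(r)\ \longrightarrow\ \arctan\kappa_{\rm in}-\arctan\kappa_{\rm out}$$
as $r\to0$. Here "in" and "out" refer to the boundary arcs that arrive at and leave the puncture. Since $\zeta\to0$, the limit cannot be negative. So $\kappa_{\rm in}>\kappa_{\rm out}$.

The boundary leaves a positive puncture on the top sheet, and it arrives at a negative puncture on the top sheet. By Lemma 5.1, our puncture is not exceptional. This proves the claim, and the number $N'$ of exceptional punctures satisfies $N'\le N$.

*Step 3: the index.* By Lemma 3.1, being long contributes $1$ to the degree of a chord, and having its top at $s=0$ contributes another $1$. So the index of the disk is
$$N+1-N'\ge1.$$
This proves (1).

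*Step 4: the boundary.* For a rigid disk we have $N'=N$. So either $\Gamma$ is empty or $z_*$ is the exceptional puncture. On the interior of $\Delta\setminus\Gamma$, let $\vartheta_0$ be the branch of $\frac12\arg G$ with values in $(0,\pi)$. It extends continuously to the boundary away from $z_*$.

Cut the boundary at $z_*$ and at the long punctures. The coordinate $\vartheta$ is continuous across short punctures, so on each piece $\vartheta-\vartheta_0$ is a constant multiple of $\pi$. Each piece therefore lies in one half.

If the positive puncture is $b$, there is no cut. If it is $c$, the only cut is at $c$ itself. If it is $e$, the cuts are at $e$ and at the negative puncture of degree $1$. In this last case $\vartheta_0$ is continuous at $e$, whereas $\vartheta$ jumps there by $\pi$ modulo $2\pi$. So the two pieces lie in opposite halves. This proves (2).

*Step 5: the meridional class.* By (5.1), as $t$ runs from $0$ to $\pm\pi$, the function $z_3$ winds once counterclockwise around $\pm1$ and does not wind around $\mp1$. So along a boundary on which $t$ runs from about $0$ to about $-\pi+2\pi k$, the functions $z_3-1$ and $z_3+1$ have winding numbers $k$ and $1-k$. Both are nonnegative, since $z_3$ is holomorphic on $\Delta$. Hence $k\in\{0,1\}$, which proves (3). ∎

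## References

[A] J. Asplund, *Tangle contact homology*, arXiv:2210.03036.

[BEY] Y. Berest, A. Eshmatov, W.-K. Yeung, *Perverse sheaves and knot contact homology*, arXiv:1610.02438.

[C] Y. Chekanov, *Differential algebra of Legendrian links*, Invent. Math. 150 (2002).

[CELN] K. Cieliebak, T. Ekholm, J. Latschev, L. Ng, *Knot contact homology, string topology, and the cord algebra*, arXiv:1601.02167.

[CV] S. Cecotti, C. Vafa, *On classification of $N=2$ supersymmetric theories*, Comm. Math. Phys. 158 (1993).

[EENS] T. Ekholm, J. Etnyre, L. Ng, M. Sullivan, *Knot contact homology*, Geom. Topol. 17 (2013), 975–1112; arXiv:1109.1542.

[EENS2] T. Ekholm, J. Etnyre, L. Ng, M. Sullivan, *Filtrations on the knot contact homology of transverse knots*, arXiv:1010.0450.

[EES1] T. Ekholm, J. Etnyre, M. Sullivan, *The contact homology of Legendrian submanifolds in $\mathbb R^{2n+1}$*, J. Differential Geom. 71 (2005), 177–305.

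[EES2] T. Ekholm, J. Etnyre, M. Sullivan, *Orientations in Legendrian contact homology and exact Lagrangian immersions*, Internat. J. Math. 16 (2005).

[EES3] T. Ekholm, J. Etnyre, M. Sullivan, *Legendrian contact homology in $P\times\mathbb R$*, Trans. Amer. Math. Soc. 359 (2007).

[EK] T. Ekholm, T. Kálmán, *Isotopies of Legendrian 1-knots and Legendrian 2-tori*, J. Symplectic Geom. 6 (2008), 407–460.

[K] T. Kálmán, *Contact homology and one parameter families of Legendrian knots*, Geom. Topol. 9 (2005), 2013–2078.

[N1] L. Ng, *Knot and braid invariants from contact homology I*, Geom. Topol. 9 (2005), 247–297.

[N2] L. Ng, *Framed knot contact homology*, Duke Math. J. 141 (2008).

[O] Y. Okamoto, *Toward a topological description of Legendrian contact homology of unit conormal bundles*, arXiv:2212.13705.

[P] M. Poźniak, *Floer homology, Novikov rings and clean intersections*, in Northern California Symplectic Geometry Seminar, Amer. Math. Soc., 1999.

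[RS] D. Rutherford, M. Sullivan, *Skein relations for invariants of Legendrian surfaces*, arXiv:2608.15959.
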